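\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\quo}{\operatorname{quo}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\mult}{\operatorname{mult}}

\title{Hilbert's fourteenth problem for pencils of matrices}
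\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two matrices $A$ and $B$ of the same size define a linear action of $\Ga^2$ by the rule $(x,y)\mapsto(x,\,y+sAx+tBx)$. For general diagonal matrices the ring of invariants is finitely generated, by theorems of Mukai and of Castravet and Tevelev. We show that it is not finitely generated for an explicit pair of $18\times16$ matrices, over every field. As applications, we obtain a Steiner bundle with two relations whose bundle of lines is not a Mori dream space, and a $1$-generic matrix with three rows whose ideal of maximal minors has a symbolic Rees algebra that is not finitely generated.
\end{abstract}

\section*{Introduction}

Hilbert's fourteenth problem asks whether the polynomial invariants of a linear representation of an algebraic group form a finitely generated algebra. The counterexamples of Nagata \cite{Nag60}, Steinberg \cite{Ste97}, Mukai \cite{Muk01} and Totaro \cite{Tot08} share a very simple form: a vector group $\Ga^n$ fixes one set of variables, and adds linear combinations of them to a second set. We call such representations \emph{square-zero}. They give counterexamples for all $n\ge3$, while there is no counterexample for $n=1$ \cite{Wei32,Bun26}. Section \ref{section-preliminaries} recalls these results in more detail.

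The case $n=2$ was raised by Mukai \cite[Problem 2]{Muk01}. A square-zero representation of $\Ga^2$ amounts to a pencil of matrices $sA+tB$. Mukai \cite{Muk05} and Castravet--Tevelev \cite{CT06} proved finite generation for general diagonal pencils, so Nagata's construction stops working for this group. Tevelev \cite{Tev26} has recently answered Mukai's question in the negative over $\CC$, using a representation of a different kind, in which a generator of the Lie algebra has a Jordan block of size $5$. These results leave open whether finite generation holds for all pencils.

In this paper we show that it does not. Our main result, Theorem \ref{theorem-main}, gives a square-zero representation of $\Ga^2$ of dimension $34$, defined over $\ZZ$, whose ring of invariants is not finitely generated over any field. In characteristic zero this ring is the common kernel of the two derivations
\[
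u\frac{\partial}{\partial v_j}+u'\frac{\partial}{\partial v'_j}
+\sum_{i=0}^{7}a_i\frac{\partial}{\partial b_{i+j}}
-\sum_{i=0}^{4}\beta_{i+j}\frac{\partial}{\partial\alpha_i},
\qquad j=0,1.
\]
Both the dimension of the group and the order of nilpotency of the action are therefore as small as they can be in a counterexample.

The proof has two steps. In Section \ref{section-pencil} we invert one invariant and show that the resulting ring retracts onto the ring of functions of an explicit quasi-affine variety $T$; see Proposition \ref{proposition-retraction}. In Section \ref{section-eightpoints} we fibre $T$ over an affine space, and describe the functions on the generic fibre in terms of curves in $\PP^1\times\PP^1$ with equal multiplicities at eight points. These points lie on an elliptic curve, and a non-torsion line bundle on it prevents finite generation. This use of an elliptic curve goes back to Rees \cite{Ree58} and Zariski \cite{Zar62}, and it also underlies \cite{Ste97,Tot08}. What is new is the way in which the points arise. In Nagata's construction they are encoded in the coefficients of the action, whereas here they are determined by the values of certain invariants. They are thus automatically generic, even when the ground field is finite.

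In Section \ref{section-applications} we deduce two geometric consequences. Corollary \ref{corollary-steiner} gives a globally generated vector bundle with $c_1=2$ on a projective space whose bundle of lines is not a Mori dream space. Corollary \ref{corollary-symbolic} shows that adding a row of new variables to the matrix of a smooth rational normal scroll can produce a determinantal prime ideal whose symbolic Rees algebra is not finitely generated. We close with some questions in Section \ref{section-final}.

\section{Preliminaries and background}\label{section-preliminaries}

Let $k$ be a field of arbitrary characteristic. Invariants are taken in the sense of algebraic groups, so their formation commutes with extension of the ground field. Such an extension does not affect finite generation, and from now on we assume that $k$ is algebraically closed. We write $\cO(X)$ for the ring of regular functions on a variety $X$. Following Hu--Keel \cite{HK00}, a smooth projective variety with finitely generated free Picard group is a \emph{Mori dream space} when its Cox ring is finitely generated.

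\begin{definition}
Let $U\cong\Ga^n$ be a vector space, regarded as an algebraic group. A \emph{square-zero representation} of $U$ is a vector space $V=V_0\oplus V_1$ with an action
\[
g\cdot(x,y)=(x,\,y+\varphi(g)x),
\]
where $\varphi\colon U\to\Hom(V_0,V_1)$ is linear. When $n=2$ we call it a \emph{pencil}. It is \emph{of Nagata type} if $V_0=V_1=k^m$ and all the $\varphi(g)$ are diagonal.
\end{definition}

The following results are known about the invariants of vector groups.
\begin{itemize}
\item Every representation of $\Ga$ has finitely generated invariants. This is due to Weitzenb\"ock \cite{Wei32} in characteristic zero and to Bunnett \cite{Bun26} in general.
\item There are representations of $\Ga^n$ of Nagata type whose invariants are not finitely generated for $n=13$ \cite{Nag60}, $n=6$ \cite{Ste97} and $n=3$ \cite{Muk01}. Totaro \cite{Tot08} gave such examples with $n=3$ over every field.
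\item Over $\CC$, a general representation of $\Ga^2$ of Nagata type has finitely generated invariants \cite{Muk05,CT06}. Explicit determinantal generators are given in \cite[Theorem 1.1]{CT06}.
\item Let $N_m$ be the nilpotent Jordan block of size $m$. Over $\CC$, the representation of $\Ga^2$ obtained by exponentiating $N_5\oplus N_2$ and $N_5^2\oplus0$ has invariants that are not finitely generated \cite[Theorem 1.1]{Tev26}.
\end{itemize}
None of these results is used in our proofs.

\subsection{Notation}

All our pencils are built from spaces of binary forms.

\begin{notation}\label{notation-forms}
For binary forms and their duals we write:
\begin{itemize}
\item $S_n$: the space of forms of degree $n$ in $z_0,z_1$.
\item $D_n$: the dual space of $S_n$.
\item $c\beta\in D_{n-i}$: the contraction of $\beta\in D_n$ by $c\in S_i$, given by $(c\beta)(c')=\beta(cc')$.
\item $\ev_\rho\in D_n$: evaluation at a point $\rho\in\Aff^2$.
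\item $\rho_\mu=(\mu_1,-\mu_0)$: the standard zero of a linear form $\mu=\mu_0z_0+\mu_1z_1$.
\end{itemize}
We keep the same symbols after extending scalars.
\end{notation}

If $\mu\in S_1$ is nonzero and $n\geq1$, then multiplication by $\mu$ is injective, and its image consists of the forms vanishing at $\rho_\mu$. By duality,
\begin{equation}\label{equation-contraction}
\mu\colon D_n\to D_{n-1}\ \text{ is surjective, with kernel spanned by }\ev_{\rho_\mu}.
\end{equation}

\begin{notation}\label{notation-blocks}
From now on $U=S_1\cong\Ga^2$. For $n\ge1$ we write:
\begin{itemize}
\item $P_n$: the pencil $S_{n-1}\oplus S_n$, with action $g\cdot(a,b)=(a,\,b+ga)$.
\item $Q_n$: the dual pencil $D_{n-1}\oplus D_n$, with action $g\cdot(\alpha,\beta)=(\alpha-g\beta,\,\beta)$. Here $(\alpha,\beta)$ is the functional $(a,b)\mapsto\alpha(a)+\beta(b)$ on $P_n$.
\item $cw=(ca,cb)\in P_{n+i}$, for $c\in S_i$ and $w=(a,b)\in P_n$.
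\item $[w,w']=ab'-a'b\in S_{m+n-1}$, for $w=(a,b)\in P_m$ and $w'=(a',b')\in P_n$.
\end{itemize}
\end{notation}

Both $P_n$ and $Q_n$ have dimension $2n+1$; they are the singular blocks in Kronecker's classification of pencils. The map $w\mapsto cw$ is $U$-equivariant. The bracket is $U$-invariant and satisfies $[cw,w']=c[w,w']$.

\section{A pencil of size \texorpdfstring{$18\times16$}{18 x 16}}\label{section-pencil}

In this section we state the main theorem and reduce it to a statement about a quasi-affine variety.

\begin{theorem}\label{theorem-main}
Let $V=P_1\oplus P_1\oplus P_8\oplus Q_5$. Then the ring $R=k[V]^U$ is not a finitely generated $k$-algebra.
\end{theorem}

For this pencil we have $\dim V_0=1+1+8+6=16$ and $\dim V_1=2+2+9+5=18$. We write a point of $V$ as $(p,q,r,\lambda)$, where
\[
p=(u,v)\in P_1,\qquad q=(u',v')\in P_1,\qquad r=(a,b)\in P_8,\qquad \lambda=(\alpha,\beta)\in Q_5 .
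\]
Thus $u$ and $u'$ are scalars, while $v=v_0z_0+v_1z_1$ and $v'=v_0'z_0+v_1'z_1$ are linear forms.

It may help to know in advance what each summand is for. The two copies of $P_1$ provide a moving point of $\PP^1$. The summand $Q_5$ provides the surface $\PP^1\times\PP^1$ ruled over this line, together with a curve of bidegree $(3,1)$. The summand $P_8$ marks eight points on that curve.

\subsection{Some invariants}

We begin with the invariant forms
\[
\mu=[p,q]=uv'-u'v\in S_1,\qquad f=[p,r]=ub-av\in S_8 .
\]
Put $\delta=v_0v_1'-v_1v_0'$. Then $v(\rho_\mu)=u\delta$, so the polynomial $e=b(\rho_\mu)-\delta\,a(\rho_\mu)$ satisfies
\begin{equation}\label{equation-first}
ue=f(\rho_\mu).
\end{equation}
Since $u$, $f$ and $\mu$ are invariant, so is $e$.

Let $f_0\in R$ be the coefficient of $z_0^8$ in $f$. On the open set $\{f_0\ne0\}$ we can divide by $f$: for $h\in S_{12}$ there is a unique $\quo_f(h)\in S_4$ such that $h-\quo_f(h)f$ has degree less than $8$ in $z_0$. The map $\quo_f$ is linear, its matrix entries are polynomials in $1/f_0$ and the coefficients of $f$, and $\quo_f(cf)=c$ for all $c\in S_4$. Define $\lambda'\in Q_5$ by
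\begin{equation}\label{equation-lambda}
\lambda'(w)=\lambda\bigl(w-\quo_f([w,r])\,p\bigr),\qquad w\in P_5,
\end{equation}
and then define $\eta\in D_4$ and $\theta\in D_5$ by
\[
\eta(c)=\lambda'(cq)\quad(c\in S_4),\qquad\qquad \theta(c)=\lambda'(0,c)\quad(c\in S_5).
\]

\begin{lemma}\label{lemma-invariants}
The coordinates of $\eta$ and $\theta$ belong to $R[1/f_0]$, and
\begin{equation}\label{equation-second}
u\eta=\mu\theta .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{equation-lambda} is unchanged when an element of $U$ is applied simultaneously to $\lambda$, $w$, $p$ and $r$. The vector $cq$ depends equivariantly on $q$, and the vector $(0,c)$ is fixed by $U$. Hence $\eta(c)$ and $\theta(c)$ are invariant elements of $k[V][1/f_0]$, which proves the first claim.

For $c\in S_4$ we have $[cp,r]=cf$, and therefore $\lambda'(cp)=0$. Since $uq-u'p=(0,\mu)$, it follows that
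\[
u\,\eta(c)=\lambda'\bigl(c(uq-u'p)\bigr)=\lambda'(0,c\mu)=(\mu\theta)(c).\qedhere
\]
\end{proof}

\subsection{The retraction}

We now treat the invariants constructed above as coordinates in their own right.

\begin{definition}\label{definition-T}
Let $T\subset S_8\times D_4\times S_1\times D_5\times\Aff^2$ be the locally closed subscheme of tuples $(f,\eta,\mu,\theta,u,e)$ satisfying
\[
f_0\ne0,\qquad \mu\ne0,\qquad ue=f(\rho_\mu),\qquad u\eta=\mu\theta .
\]
\end{definition}

For $\mu\neq0$ the linear map $(f,\theta)\mapsto(f(\rho_\mu),\mu\theta)$ is surjective, by \eqref{equation-contraction}. So $T$ is an open subset of a bundle of affine spaces over the space of all $(\eta,\mu,u,e)$ with $\mu\neq0$. In particular $T$ is a smooth irreducible variety, and the open subset $T_u=\{u\ne0\}$ is dense.

\begin{proposition}\label{proposition-retraction}
There are $k$-algebra homomorphisms
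\[
\cO(T)\xrightarrow{\ \pi^*\ }R[1/f_0]\xrightarrow{\ \sigma^*\ }\cO(T)
\]
whose composition is the identity. In particular, if $R$ is finitely generated then so is $\cO(T)$.
\end{proposition}

\begin{proof}
By \eqref{equation-first} and \eqref{equation-second}, our invariants define a $U$-invariant morphism $\pi$ from the open set $\{f_0\ne0,\ \mu\ne0\}\subset V$ to $T$. The coefficients $uv_0'-u'v_0$ and $uv_1'-u'v_1$ of $\mu$ are coprime, so $\{\mu=0\}$ has codimension $2$ in $V$. Functions pulled back by $\pi$ therefore extend to $\{f_0\ne0\}$, and this defines $\pi^*$.

Next define $\sigma\colon T_u\to V$ by sending $(f,\eta,\mu,\theta,u,e)$ to the point
\[
p=(u,0),\qquad q=(0,\mu/u),\qquad r=(0,f/u),\qquad \lambda=(0,\theta).
\]
At this point $[p,q]=\mu$ and $[p,r]=f$. Moreover $\lambda(cp)=0$ for all $c\in S_4$, so $\lambda'=\lambda$. This gives $\lambda'(0,c)=\theta(c)$ and $\lambda'(cq)=\theta(c\mu)/u=\eta(c)$. Finally, the coordinate $e$ is determined by the others when $u\ne0$. Hence $\pi\circ\sigma$ is the inclusion of $T_u$ in $T$.

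It remains to show that for every $F\in R$ the function $\sigma^*F\in\cO(T_u)$ is regular on all of $T$. We check this on each of the affine open sets $\{\mu_1\neq0\}$ and $\{\mu_0\ne0\}$, which cover $T$. Let $\Lambda$ be the coordinate ring of one of them, and put $\tilde b=e\,z_0^8/\mu_1^8$ or $\tilde b=e\,z_1^8/\mu_0^8$ respectively. Then $\tilde b(\rho_\mu)=e$, so $f-u\tilde b$ vanishes at $\rho_\mu$. One coefficient of $\mu$ is a unit in $\Lambda$, so division by $\mu$ gives
\begin{equation}\label{equation-division}
f=u\tilde b+\mu\tilde a\qquad\text{for some }\tilde a\in S_7\otimes\Lambda .
\end{equation}

Let $t$ be an indeterminate, and consider the following point of $V$ with coordinates in $\Lambda[t,t^{-1}]$:
\[
\mathbf w(t)=\bigl((u,\,-\mu/t),\ (t,\,0),\ (t\tilde a,\,\tilde b),\ (\eta/t,\,\theta)\bigr).
\]
After inverting $u$ we may apply to it the element $g=\mu/(tu)$ of $U$. Using \eqref{equation-division} in the third summand and $u\eta=\mu\theta$ in the fourth, we find
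\[
g\cdot\mathbf w(t)=\bigl((u,\,0),\ (t,\,\mu/u),\ (t\tilde a,\,f/u),\ (0,\,\theta)\bigr).
\]
The coordinates of this point are polynomials in $t$ over $\Lambda[1/u]$, and at $t=0$ they are the coordinates of $\sigma$. Thus $\sigma^*F$ is the coefficient of $t^0$ in $F(g\cdot\mathbf w(t))$. On the other hand, invariance gives
\[
F(g\cdot\mathbf w(t))=F(\mathbf w(t))\in\Lambda[t,t^{-1}].
\]
Therefore $\sigma^*F\in\Lambda$. Since $\sigma^*f_0=f_0$ is a unit on $T$, we obtain the required homomorphism $\sigma^*\colon R[1/f_0]\to\cO(T)$.
\end{proof}

\section{Eight points on \texorpdfstring{$\PP^1\times\PP^1$}{P1 x P1}}\label{section-eightpoints}

In this section we prove that $\cO(T)$ is not finitely generated, by studying the generic fibre of the projection $(f,\eta)\colon T\to S_8\times D_4$.

Let $K$ be an algebraic closure of the function field of $S_8\times D_4$, and work over $K$. Then $f$ and $\eta$ become fixed elements of $S_8$ and $D_4$, whose $14$ coordinates are algebraically independent over $k$. In particular $f_0\neq0$, and $f$ has eight distinct roots. Let $T_K$ be the geometric generic fibre of the projection, and put $\cA=\cO(T_K)$. Flat base change gives
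\begin{equation}\label{equation-basechange}
\cA=\cO(T)\otimes_{k[S_8\times D_4]}K .
\end{equation}

\subsection{A rational curve and an elliptic curve}

We first attach a curve in $\PP^1\times\PP^1$ to $\eta$, and then a second curve to $f$.

\begin{lemma}\label{lemma-cubics}
The space $\{c\in S_3 : c\eta=0\}$ has a basis consisting of two coprime cubics $A_0,A_1$, defined over the subfield $k(\eta)$ generated by the coordinates of $\eta$.
\end{lemma}

\begin{proof}
Consider the condition on $\eta$ that the map $S_3\to D_1$, $c\mapsto c\eta$, is surjective and that the cubics in its kernel have no common root. This is an open condition on $D_4$. It holds for the functional that extracts the coefficient of $z_0^2z_1^2$, where the kernel is spanned by $z_0^3$ and $z_1^3$. Hence it holds at the generic point.
\end{proof}

We use homogeneous coordinates $\rho=(\rho_0,\rho_1)$ and $\zeta=(\zeta_0,\zeta_1)$ on $\PP^1\times\PP^1$. Let
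\[
C=\{A_1(\rho)\zeta_0=A_0(\rho)\zeta_1\}
\]
be the graph of the morphism $(A_0:A_1)$. It is a smooth irreducible curve of bidegree $(3,1)$, and the first projection maps it isomorphically to $\PP^1$. Let $\xi_1,\dots,\xi_8$ be the points of $C$ lying over the roots of $f$.

\begin{proposition}\label{proposition-elliptic}
There is a smooth curve $\Gamma=\{\gamma=0\}$ of bidegree $(2,2)$ with the following properties.
\begin{enumerate}
\item[(a)] The curve $C$ cuts out on $\Gamma$ the divisor $\xi_1+\dots+\xi_8$.
\item[(b)] The line bundle $\cO_\Gamma(m,-m)$ is nontrivial for every integer $m\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the linear map from forms of bidegree $(2,2)$ to binary octics given by
\[
\gamma\longmapsto\gamma\bigl(\rho;A_0(\rho),A_1(\rho)\bigr).
\]
It is injective, because a curve of bidegree $(2,2)$ cannot contain $C$. Both spaces have dimension $9$, so it is an isomorphism. Let $\gamma$ be the preimage of $f$. Then the scheme $C\cap\Gamma$ consists of the eight reduced points $\xi_i$, which is (a).

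The isomorphism is defined over $k(\eta)$, and the coefficients of $f$ are algebraically independent over this field. Hence the nine coefficients of $\gamma$ are algebraically independent over $k$. In other words, $\Gamma$ is a geometric generic member of the linear system $|\cO(2,2)|$ over $k$. In particular it is a smooth curve of genus $1$.

Suppose that $\cO_\Gamma(m,-m)$ is trivial for some $m\neq0$. By semicontinuity, $\cO(m,-m)$ then has a nonzero section on every smooth curve of bidegree $(2,2)$ over $k$, and so it is trivial on every such curve. Choose an elliptic curve $E$ over $k$ and line bundles $L_1,L_2$ of degree $2$ on $E$ with $L_1^m\not\cong L_2^m$. They define a morphism $E\to\PP^1\times\PP^1$, which is birational onto its image because $L_1\not\cong L_2$. The image has bidegree $(2,2)$ and arithmetic genus $1$, so the morphism is an embedding. The restriction of $\cO(m,-m)$ to $E$ is the nontrivial bundle $L_1^m\otimes L_2^{-m}$. This contradiction proves (b).
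\end{proof}

\subsection{Functions on the generic fibre}

We use $\rho=\rho_\mu$ as a coordinate in place of $\mu$, and we let $W=(\Aff^2\setminus\{0\})\times\Aff^2$, with coordinates $(\rho,\zeta)$. The next lemma solves the equation $u\eta=\mu\theta$.

\begin{lemma}\label{lemma-fibre}
There is a form $u(\rho,\zeta)$ of bidegree $(3,1)$ defining $C$, and an isomorphism
\[
T_K\cong\{(\rho,\zeta,e)\in W\times\Aff^1 : \ e\,u(\rho,\zeta)=f(\rho)\}.
\]
\end{lemma}

\begin{proof}
Since $A_0$ and $A_1$ are coprime cubics, the map $(c_0,c_1)\mapsto c_0A_0+c_1A_1$ is injective on $S_1\oplus S_1$ and on $S_2\oplus S_2$. Counting dimensions and dualising, we obtain two facts:
\begin{itemize}
\item the elements of $D_4$ killed by both $A_0$ and $A_1$ are the multiples of $\eta$;
\item the map $D_5\to D_2\oplus D_2$, $\theta\mapsto(A_0\theta,A_1\theta)$, is an isomorphism.
\end{itemize}
Fix $\mu\neq0$. By the first fact, $\mu\theta$ is a multiple of $\eta$ exactly when $\mu$ kills $A_0\theta$ and $A_1\theta$. By \eqref{equation-contraction}, this means that
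\[
A_0\theta=\zeta_0\ev_\rho,\qquad A_1\theta=\zeta_1\ev_\rho
\]
for a unique $\zeta\in\Aff^2$. By the second fact, these equations determine $\theta$ as a polynomial function of $(\rho,\zeta)$, of bidegree $(2,1)$. The equation $u\eta=\mu\theta$ then determines $u$ as a form of bidegree $(3,1)$.

The solutions $(\theta,u)$ of $u\eta=\mu\theta$ form a vector bundle of rank $2$ over $\Aff^2\setminus\{0\}$. We have constructed a map of vector bundles from $W$ to this bundle which is bijective on fibres, and hence is an isomorphism. This gives the stated description of $T_K$.

The form $u$ is nonzero, because $\mu\colon D_5\to D_4$ is surjective. The solution $(\theta,u)=(\ev_\rho,0)$ corresponds to $\zeta=(A_0(\rho),A_1(\rho))$, so $u$ vanishes on $C$. Since $u$ and $C$ have the same bidegree, $u$ is an equation of $C$.
\end{proof}

The equation in Lemma \ref{lemma-fibre} is homogeneous if we give $\rho$, $\zeta$ and $e$ the degrees $(1,0)$, $(0,1)$ and $(5,-1)$. The corresponding torus action makes $\cA$ a $\ZZ^2$-graded ring. Restriction to the open set $\{u\ne0\}$ gives a graded homomorphism $\cA\to K[\rho,\zeta][1/u]$.

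\begin{proposition}\label{proposition-functions}
This homomorphism is injective. If $G\in K[\rho,\zeta]$ is bihomogeneous and $m\ge0$, then
\[
G/u^m\in\cA\quad\iff\quad \mult_{\xi_i}G\ge m\ \text{ for } i=1,\dots,8 .
\]
\end{proposition}

\begin{proof}
Let $Z\subset W$ be defined by $u(\rho,\zeta)=f(\rho)=0$. For each $\rho\ne0$ the linear form $u(\rho,\cdot)$ is nonzero, and $f$ has simple roots. So the differentials of the two equations are independent along $Z$. Thus $Z$ is smooth of codimension $2$. It has eight components $Z_i$, where $Z_i$ is the closure in $W$ of the set of pairs $(\rho,\zeta)$ representing $\xi_i$.

By Lemma \ref{lemma-fibre}, $T_K$ is the chart of the blow-up of $W$ along $Z$ on which $u$ generates the ideal of the exceptional divisor. Hence $T_K$ is smooth and irreducible, which proves injectivity. The divisor of $u$ on $T_K$ is the sum of eight prime divisors, one over each $Z_i$. The order of $G$ along the $i$th of these is the multiplicity of $G$ along $Z_i$, which equals $\mult_{\xi_i}G$. Since $G/u^m$ is regular exactly when it has no pole along a prime divisor, the statement follows.
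\end{proof}

\subsection{Failure of finite generation}

We now restrict the elements of $\cA$ to the elliptic curve $\Gamma$. Let $G/u^m\in\cA$ be homogeneous of degree $(i,j)$. By Propositions \ref{proposition-elliptic}(a) and \ref{proposition-functions}, the quotient $G|_\Gamma/(u|_\Gamma)^m$ is a regular section of $\cO_\Gamma(i,j)$. This defines a homomorphism of graded $K$-algebras
\[
\operatorname{res}\colon\cA\longrightarrow\bigoplus_{(i,j)\in\ZZ^2}H^0\bigl(\Gamma,\cO_\Gamma(i,j)\bigr).
\]
We write $\overline{\cA}$ for its image.

\begin{lemma}\label{lemma-degrees}
\begin{enumerate}
\item[(a)] If $i+j\le0$ and $(i,j)\ne(0,0)$, then $\overline{\cA}_{(i,j)}=0$.
\item[(b)] For every $m\ge1$ we have $\overline{\cA}_{(1-m,\,m)}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\cO_\Gamma(i,j)$ has degree $2(i+j)$, so (a) follows from Proposition \ref{proposition-elliptic}(b).

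For (b), let $L_m$ be the space of forms of bidegree $(2m+1,2m)$ with multiplicity at least $m$ at each $\xi_i$. Counting conditions gives
\begin{equation}\label{equation-count}
\dim L_m\ge(2m+2)(2m+1)-8\binom{m+1}{2}=2m+2 .
\end{equation}
For $G\in L_m$ the quotient $G/u^m$ lies in $\cA$ and has degree $(1-m,m)$. So for $m\geq1$ we have a linear map
\[
L_m\longrightarrow H^0\bigl(\Gamma,\cO_\Gamma(1-m,m)\bigr),\qquad G\longmapsto\operatorname{res}(G/u^m).
\]
Its target has dimension $2$, by Riemann--Roch. Its kernel is $\gamma L_{m-1}$, because $\gamma$ has multiplicity one at each $\xi_i$. Hence $\dim L_m\le\dim L_{m-1}+2$. Since $\dim L_0=2$, comparison with \eqref{equation-count} shows that $\dim L_m=2m+2$ for all $m$. The map above is therefore surjective, and in particular nonzero.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Suppose that $R$ is finitely generated. Then so is $\cO(T)$, by Proposition \ref{proposition-retraction}. By \eqref{equation-basechange}, the $K$-algebra $\cA$ is finitely generated, and hence so is its quotient $\overline{\cA}$.

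Choose finitely many nonzero homogeneous generators of $\overline{\cA}$. Those of degree $(0,0)$ are constants and can be omitted. By Lemma \ref{lemma-degrees}(a), each remaining generator has a degree $(i,j)$ with $i+j\ge1$. It follows that a monomial in the generators whose degree satisfies $i+j=1$ is a single generator. So $\overline{\cA}_{(i,j)}$ is nonzero for only finitely many $(i,j)$ with $i+j=1$. This contradicts Lemma \ref{lemma-degrees}(b).
\end{proof}

\section{Steiner bundles and rational normal scrolls}\label{section-applications}

The pencil of Theorem \ref{theorem-main} has blocks of both kinds. In this section we show that either kind alone suffices, and we interpret the two resulting pencils geometrically. We work over $k$ again.

We use two standard results, valid in every characteristic. First, if a reductive group acts rationally on a finitely generated algebra, then the invariants are finitely generated \cite{Nag64,Hab75}. Second, the invariants of $\SL_m$ acting on $m\times n$ matrices by left multiplication are generated by the $m\times m$ minors \cite{DP76}.

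\begin{proposition}\label{proposition-onekind}
Neither of the pencils
\[
V^+=P_1^{\oplus2}\oplus P_5^{\oplus10}\oplus P_8,\qquad\qquad V^-=Q_1^{\oplus4}\oplus Q_5\oplus Q_8^{\oplus16}
\]
has a finitely generated ring of invariants.
\end{proposition}

\begin{proof}
Let $M$ be $P_n$ or $Q_n$. The group $\SL_{2n}$ acts on $M^{\oplus2n}=M\otimes k^{2n}$ and commutes with $U$. The exterior product $M^{\oplus2n}\to\bigwedge^{2n}M$ is surjective, and its coordinates are the maximal minors. Moreover $\bigwedge^{2n}M\cong M^*$ as representations of $U$, because $U$ acts trivially on $\det M$. This gives a $U$-equivariant isomorphism $k[M^{\oplus2n}]^{\SL_{2n}}\cong k[M^*]$. Consequently
\[
R\cong\bigl(k[V^+]^U\bigr)^{\SL_{10}}\cong\bigl(k[V^-]^U\bigr)^{\SL_2\times\SL_2\times\SL_{16}} .
\]
If $k[V^+]^U$ or $k[V^-]^U$ were finitely generated, then $R$ would be too, contrary to Theorem \ref{theorem-main}.
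\end{proof}

\subsection{A Steiner bundle with two relations}

The pencil $V^+$ defines a vector bundle on a projective space.

\begin{corollary}\label{corollary-steiner}
There is a vector bundle $\cE$ on $\PP^{59}$ with a resolution
\[
0\longrightarrow\cO(-1)^{\oplus2}\longrightarrow\cO^{\oplus73}\longrightarrow\cE\longrightarrow0
\]
such that the bundle $X$ of lines in $\cE$ is not a Mori dream space.
\end{corollary}

\begin{proof}
Write $V^+=V_0\oplus V_1$, where $\dim V_0=60$ and $\dim V_1=73$. On each summand, $\varphi(g)$ is multiplication by the linear form $g$. So $\varphi(g)x\ne0$ whenever $g\ne0$ and $x\ne0$. Thus $\varphi$ embeds $U\otimes\cO(-1)$ as a subbundle of $V_1\otimes\cO$ on the space $\PP^{59}$ of lines in $V_0$. Let $\cE$ be the quotient.

The variety $(V_0\setminus\{0\})\times V_1$ is a principal $U$-bundle over the total space of the pullback of $\cE$ to $V_0\setminus\{0\}$. Its complement in $V^+$ has codimension at least $2$. Therefore
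\[
k[V^+]^U\cong\bigoplus_{d\ge0}\ \bigoplus_{m\in\ZZ}H^0\bigl(\PP^{59},\Sym^d(\cE^\vee)(m)\bigr).
\]
The right-hand side is the Cox ring of $X$, so the statement follows from Proposition \ref{proposition-onekind}.
\end{proof}

\subsection{Symbolic powers of maximal minors}

We turn to $V^-$. Let $n_1,\dots,n_{21}$ be the sequence in which $1$ occurs four times, $5$ occurs once and $8$ occurs sixteen times. Let $N$ be the $3\times137$ matrix obtained by concatenating the blocks
\[
\begin{pmatrix}
x_{j,0}&x_{j,1}&\cdots&x_{j,n_j-1}\\
x_{j,1}&x_{j,2}&\cdots&x_{j,n_j}\\
y_{j,0}&y_{j,1}&\cdots&y_{j,n_j-1}
\end{pmatrix},\qquad j=1,\dots,21 .
\]
The $2\times2$ minors of the first two rows define a smooth rational normal scroll. The variables are coordinates on $V^-$, and $U$ acts by subtracting linear combinations of the first two rows from the third.

Every nontrivial linear combination of the rows of $N$ has linearly independent entries; that is, $N$ is \emph{$1$-generic}. Eisenbud \cite{Eis88} proved that the maximal minors of a $1$-generic matrix generate a prime ideal. For the determinantal ideals of generic matrices and of Hankel matrices, the symbolic Rees algebras are known to be finitely generated \cite{DEP80,Con98}. The matrix $N$ behaves differently.

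\begin{corollary}\label{corollary-symbolic}
Let $I$ be the prime ideal of maximal minors of $N$. Then the symbolic Rees algebra $\bigoplus_{d\ge0}I^{(d)}t^d$ is not finitely generated.
\end{corollary}

\begin{proof}
Let $\Omega$ be the dense open subset of the zero locus of $I$ on which the first two rows of $N$ are independent. It consists of the points $(x,\varphi(g)x)$, where $g\in U$ and $x$ ranges over a dense open subset of $V_0$. It is a vector bundle over that open subset, hence smooth. So $I^{(d)}$ consists of the polynomials that vanish to order at least $d$ at every point of $\Omega$.

Let $F$ be homogeneous of degree $d$ in the variables $y$. We claim that $F$ is invariant if and only if $F\in I^{(d)}$. Certainly $F$ vanishes to order at least $d$ at each point $(x,0)$. If $F$ is invariant, the same holds at all translates of these points, so $F\in I^{(d)}$. Conversely, suppose that $F\in I^{(d)}$, and let $(x,\varphi(g)x)\in\Omega$. The polynomial $y\mapsto F(x,\,y+\varphi(g)x)$ has no terms of degree less than $d$, so it equals its part of degree $d$, which is $F(x,y)$. By density, $F$ is invariant.

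Now grade the symbolic Rees algebra by $\deg x=0$, $\deg y=1$ and $\deg t=-1$. By the claim, its part of degree zero is isomorphic to $k[V^-]^U$. The degree zero part of a finitely generated $\ZZ$-graded algebra is finitely generated, so Proposition \ref{proposition-onekind} completes the proof.
\end{proof}

\section{Final remarks and open questions}\label{section-final}

We end with three problems suggested by our construction.

By Kronecker's classification, every pencil is a direct sum of trivial representations, blocks $P_n$ and $Q_n$, and a \emph{regular} pencil, meaning one whose general member is invertible. Our example has no regular part, while the theorems of \cite{Muk05,CT06} concern regular pencils that are diagonalisable. Our argument says nothing about regular pencils with nontrivial Jordan blocks.

\begin{question}
Let $B$ be an arbitrary square matrix. Are the invariants of the action $(x,y)\mapsto(x,\,y+sx+tBx)$ of $\Ga^2$ finitely generated?
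\end{question}

The blocks $Q_5$ and $P_8$ were chosen so that the points $\xi_i$ are the complete intersection of $C$ with an anticanonical curve. We do not claim that the resulting dimension $34$ is optimal.

\begin{question}
What is the smallest dimension of a pencil whose invariants are not finitely generated? Which Kronecker types have finitely generated invariants?
\end{question}

Finally, the large dimension of the base in Corollary \ref{corollary-steiner} is mostly due to the replacement of $Q_5$ by ten copies of $P_5$.

\begin{question}
What is the smallest $n$ for which some vector bundle on $\PP^n$, given as the quotient of a trivial bundle by $\cO(-1)^{\oplus2}$, has a bundle of lines that is not a Mori dream space?
\end{question}

\begin{thebibliography}{Muk05}

\bibitem[Bun26]{Bun26} D.~Bunnett, \emph{Weitzenb\"ock's theorem in arbitrary characteristic}, arXiv:2611.34749 (2026).

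\bibitem[CT06]{CT06} A.-M.~Castravet and J.~Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. 142 (2006), 1479--1498.

\bibitem[Con98]{Con98} A.~Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. 138 (1998), 263--292.

\bibitem[DEP80]{DEP80} C.~De Concini, D.~Eisenbud and C.~Procesi, \emph{Young diagrams and determinantal varieties}, Invent. Math. 56 (1980), 129--165.

\bibitem[DP76]{DP76} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem[Eis88]{Eis88} D.~Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. 110 (1988), 541--575.

\bibitem[Hab75]{Hab75} W.~J.~Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. 102 (1975), 67--83.

\bibitem[HK00]{HK00} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

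\bibitem[Muk01]{Muk01} S.~Mukai, \emph{Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group}, RIMS preprint 1343 (2001).

\bibitem[Muk05]{Muk05} S.~Mukai, \emph{Finite generation of the Nagata invariant rings in A-D-E cases}, RIMS preprint 1502 (2005).

\bibitem[Nag60]{Nag60} M.~Nagata, \emph{On the fourteenth problem of Hilbert}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press (1960), 459--462.

\bibitem[Nag64]{Nag64} M.~Nagata, \emph{Invariants of a group in an affine ring}, J. Math. Kyoto Univ. 3 (1964), 369--377.

\bibitem[Ree58]{Ree58} D.~Rees, \emph{On a problem of Zariski}, Illinois J. Math. 2 (1958), 145--149.

\bibitem[Ste97]{Ste97} R.~Steinberg, \emph{Nagata's example}, in: Algebraic groups and Lie groups, Cambridge Univ. Press (1997), 375--384.

\bibitem[Tev26]{Tev26} J.~Tevelev, \emph{Hilbert's 14th problem for $\Ga\times\Ga$}, arXiv:2612.09366 (2026).

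\bibitem[Tot08]{Tot08} B.~Totaro, \emph{Hilbert's 14th problem over finite fields and a conjecture on the cone of curves}, Compos. Math. 144 (2008), 1176--1198.

\bibitem[Wei32]{Wei32} R.~Weitzenb\"ock, \emph{\"Uber die Invarianten von linearen Gruppen}, Acta Math. 58 (1932), 231--293.

\bibitem[Zar62]{Zar62} O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. 76 (1962), 560--615.

\end{thebibliography}

\end{document}
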